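# Optimal Coherence–Decoherence Oscillations of Critical Unstable Qudits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical unstable qubit prepared in the fully mixed state purifies and remixes periodically in its co-decaying frame. We determine how deep such oscillations can be in unstable systems with any number $d$ of levels. Let $S$ be the probability of surviving one cycle, and let $\varepsilon$ be the smallest impurity reached during the cycle. For qubits, the optimum is $\varepsilon\simeq\pi^4/\ln^4(1/S)$ as $S\to0$. For every fixed $d\ge3$, we show that the optimum scales as $[\ln(1/S)]^{-2(d-1)}$, and we find its exact coefficient and a Hamiltonian that attains it. When $d$ is unrestricted, we prove that the optimum is of order $\sqrt S\,\ln(1/S)$, with matching upper and lower bounds. The best survival probability therefore rises from $\exp[-(\pi+o(1))\,\varepsilon^{-1/4}]$ for qubits to order $\varepsilon^2/\ln^2(1/\varepsilon)$ for qudits. The dimension-independent bound also holds in quasi-critical scenarios, where the fully mixed state is only approximately restored.

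**Keywords:** Quantum Coherence; Unstable Qudits; Effective Hamiltonian; Survival Probability.

## 1 Introduction

In the Weisskopf–Wigner approximation [1], an unstable quantum system evolves under an effective Hamiltonian $H=E-\frac i2\Gamma$, where $E$ is Hermitian and the decay matrix $\Gamma$ is positive semidefinite. The members of an ensemble that have not yet decayed are described by the normalised density matrix $\hat\rho=\rho/\mathrm{Tr}\,\rho$. Usually $\hat\rho$ settles on the longest-lived eigenstate.

Karamitros, McKelvey and Pilaftsis [2] studied a class of two-level systems for which this fails, the *critical unstable qubits* (CUQs). Starting from the fully mixed state, a CUQ approaches a pure state and then becomes fully mixed again. Oscillations of this kind also appear in the earlier literature on $\mathcal{PT}$ symmetry [3,4]. Later work on CUQs has covered anharmonicity, neutral mesons and Bloch-sphere trajectories [5–7]. The extension to $d$ levels was proposed in [2].

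Several multi-level results are known. Entropy oscillations have been observed in a four-level $\mathcal{PT}$-symmetric system [8], and purity oscillations occur in engineered many-body models [9]. An appendix of [7] gives an algebraic description of multi-level critical Hamiltonians. The constraint $\Gamma\ge0$ has been used to bound the loss and post-selection probability for a prescribed Hamiltonian [10,11]. It also limits the response at exceptional points, where Wiersig showed that rank-one loss is extremal [12]. To our knowledge, the largest oscillation amplitude compatible with a given survival probability has not been determined beyond two levels.

In this paper we solve this problem in the high-purity regime. We consider a fully mixed state that evolves under a time-independent $H$ and is fully mixed again at a time $T$. The cycle is characterised by

$$
S=\mathrm{Tr}\,\rho(T),\qquad L=\ln(1/S),\qquad \varepsilon=\min_{0\le t\le T}\big[1-\lambda_{\max}(\hat\rho(t))\big].
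$$

Let $\varepsilon_d(S)$ be the infimum of $\varepsilon$ over all $d$-level cycles with survival probability $S$. The solution of [2] gives $\varepsilon_2\simeq\pi^4/L^4$. We obtain two results.

**(I)** For every fixed $d\ge3$, as $S\to0$,

$$
\varepsilon_d(S)=\big(1+o(1)\big)\,\frac{(d-2)\,\Pi_d^2}{4}\left(\frac{2\pi}{L}\right)^{2(d-1)},\tag{1.1}
$$

where $\Pi_d=m_1m_2\cdots m_{d-1}$ and $(m_j)=(1,1,3,3,5,5,\dots)$.

**(II)** There is a universal constant $c_0>0$ such that, for all sufficiently small $S$,

$$
c_0\,L\sqrt S\ \le\ \inf_{d\ge2}\varepsilon_d(S)\ \le\ 260\,L\sqrt S .\tag{1.2}
$$

The lower bound persists, with a modified constant, if the eigenvalues of $\hat\rho(T)$ agree only to within a fixed factor.

Section 2 sets up the formalism. Section 3 recalls the qubit and introduces an exactly solvable qudit. Section 4 proves (1.1) and the upper bound in (1.2). Section 5 proves the lower bound in the more general quasi-critical setting, and Section 6 contains our conclusions. Two technical estimates are derived in Appendices A and B.

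## 2 The Density Matrix

### 2.1 Time Evolution

Since $\Gamma\ge0$, the propagator $K_t=e^{-iHt}$ is a contraction for $t\ge0$. For a fully mixed initial state, $\rho(t)=K_tK_t^\dagger/d$. If $s_1\ge\dots\ge s_d$ are the singular values of $K_t$, then

$$
1-\lambda_{\max}(\hat\rho(t))=\frac{q}{1+q},\qquad q\equiv\frac1{s_1^2}\sum_{k\ge2}s_k^2 .\tag{2.1}
$$

We write $\eta=\sqrt S=e^{-L/2}$.

A cycle has *tolerance* $\kappa\ge1$ if the ratio of the extreme eigenvalues of $\hat\rho(T)$ is at most $\kappa^2$. We call it *critical* if $\kappa=1$, and *quasi-critical* otherwise. The singular values of $K_T$ then lie in $[\eta/\kappa,\kappa\eta]$. From $K_{T-t}K_t=K_T$ we obtain

$$
\eta/\kappa\le s_d\le s_1\le1\qquad(0\le t\le T).\tag{2.2}
$$

Critical cycles have a simple normal form. Here $K_T=\eta V$, with $V$ unitary and commuting with $H$. Write $V=e^{-i\Theta T}$, where $\Theta$ is a Hermitian function of $V$. Replacing $H$ by $H-\Theta$ changes neither $\Gamma$ nor $\rho(t)$. In units where $T=2\pi$, we may therefore assume

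$$
H=\Omega-\frac{i\gamma}{2},\qquad \gamma=\frac L{2\pi},\qquad e^{-2\pi i\Omega}=1 .\tag{2.3}
$$

Thus $\Omega$ is diagonalisable with integer eigenvalues, and all eigenstates have width $\gamma$. The co-decaying propagator $U_t=e^{-i\Omega t}$ is periodic and has $|\det U_t|=1$. Its singular values, denoted $\sigma_k$, give the same $q$ as those of $K_t$.

### 2.2 Triangular Form

In a suitable orthonormal basis, any $H$ equals $\mathrm{diag}(z_j)+N$, with $N$ strictly upper triangular. The eigenvalues $z_j=x_j-i\gamma_j/2$ may be taken in any order. Positivity of the $2\times2$ principal minors of $\Gamma$ gives

$$
|N_{jk}|\le\sqrt{\gamma_j\gamma_k}.\tag{2.4}
$$

For an entire function $f$, we use the standard formula [13]

$$
f(H)_{jk}=\sum_{j=j_0<\dots<j_m=k}N_{j_0j_1}\cdots N_{j_{m-1}j_m}\,f[z_{j_0},\dots,z_{j_m}].\tag{2.5}
$$

The divided difference of order $m$ is bounded by $\max|f^{(m)}|/m!$, with the maximum taken over the convex hull of its nodes.

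Let $\gamma_+$ and $\gamma_-$ be the largest and smallest widths. At most $\binom{d-1}{m}$ paths with $m$ steps start or end at a given index. Bounding row and column sums in (2.5) therefore yields

$$
s_1\le e^{-\gamma_-t/2}\sum_m\binom{d-1}{m}\frac{(\gamma_+t)^m}{m!}\le e^{-\gamma_-t/2}\,e^{2\sqrt{(d-1)\gamma_+t}} .\tag{2.6}
$$

### 2.3 The Leading Singular Vectors

Split a propagator as $X=s_1uv^\dagger+R$, where $u$ and $v$ are its leading unit singular vectors. Then $Rv=R^\dagger u=0$, $\|R\|=s_2$, and the Hilbert–Schmidt norm obeys $\|R\|_{\rm HS}^2=s_1^2q$.

Let $Q$ commute with $X$. The relations $QXv=XQv$ and $Q^\dagger X^\dagger u=X^\dagger Q^\dagger u$ give $\langle u,Qu\rangle=\langle v,Qv\rangle\equiv\langle Q\rangle$, together with the orthogonal decompositions

$$
Qu=\langle Q\rangle\,u+\frac{RQv}{s_1},\qquad Q^\dagger v=\langle Q\rangle^*\,v+\frac{R^\dagger Q^\dagger u}{s_1}.\tag{2.7}
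$$

Hence, when $\hat\rho$ is nearly pure, $u$ is an approximate eigenvector of every contraction that commutes with $X$.

## 3 Multi-Level Quantum Systems

### 3.1 The Qubit Benchmark

For $d=2$, we have $\sigma_1-\sigma_1^{-1}=|(U_t)_{12}|$. If $x_1=x_2$, diagonalisability forces $N=0$. Otherwise (2.4) and (2.5) give $|(U_t)_{12}|\le2\gamma$, with equality for $|x_1-x_2|=1$, $|N_{12}|=\gamma$ and $t=\pi$. Therefore

$$
\varepsilon_2(S)=\Big[1+\big(\gamma+\sqrt{1+\gamma^2}\big)^4\Big]^{-1}\simeq\frac{\pi^4}{L^4}.\tag{3.1}
$$

This is the CUQ of [2] at its smallest admissible width. In terms of the parameter $r=|\boldsymbol\Gamma|/(2|\mathbf E|)$ used there, $\gamma=r/\sqrt{1-r^2}$, and the Bloch vector reaches the length $1-2\varepsilon_2=2r/(1+r^2)$.

Passing to a spin-$j$ representation of the CUQ, as in the model of [8], does not help. The propagator becomes a symmetric power, so $s_2/s_1$ is unchanged, while $\Gamma\ge0$ requires $2j$ times the width.

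### 3.2 A Cascaded Qudit

For distinct integers $x_j$, consider

$$
H=\sum_{j=1}^d\Big(x_j-\frac{i\gamma}2\Big)|j\rangle\langle j|-i\gamma\sum_{j<k}|j\rangle\langle k| .\tag{3.2}
$$

This is the familiar triangular model of a dissipative operator [14], which describes cascaded resonators [15]. Its decay matrix $\Gamma=\gamma\sum_{j,k}|j\rangle\langle k|$ is positive and has rank one, and (2.3) holds.

We choose one even level and $d-1$ odd ones:

$$
(x_1,x_2,x_3,\dots)=(0,-1,1,-3,3,\dots).\tag{3.3}
$$

Then $U_\pi=2P-1$, where $P=|1\rangle\,\ell$ is the spectral projector of the first level.

The left eigenvector $\ell$ is a row with $\ell_1=1$ and $x_k\ell_k=i\gamma\,\Sigma_{k-1}$, where $\Sigma_k=\ell_1+\dots+\ell_k$. It follows that $\Sigma_k=(1+i\gamma/x_k)\Sigma_{k-1}$ and $|\ell_k|^2=|\Sigma_k|^2-|\Sigma_{k-1}|^2$. Consequently,

$$
p^2\equiv\|P\|^2=\prod_{j=1}^{d-1}\Big(1+\frac{\gamma^2}{m_j^2}\Big).
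$$

The involution $2P-1$ has the singular values $\sigma^{\pm1}$, with $\sigma=p+\sqrt{p^2-1}$, and $d-2$ singular values equal to one. The impurity at half period is thus exactly

$$
1-\lambda_{\max}(\hat\rho(\pi))=\frac{d-2+\sigma^{-2}}{d-4+4p^2}.\tag{3.4}
$$

At fixed $d\ge3$ and large $\gamma$, we have $p\simeq\gamma^{d-1}/\Pi_d$, so (3.4) attains the right-hand side of (1.1).

There is also a useful bound for $d=2n+1\ge5$. The product formula for $\cosh$ and the estimate $\sum_{j>n}(2j-1)^{-2}\le1/(4n)$ give $p\ge\cosh(\pi\gamma/2)\,e^{-\gamma^2/(4n)}$. Hence

$$
\varepsilon\le(d-1)\,e^{\gamma^2/(d-1)}\sqrt S .\tag{3.5}
$$

For example, $\gamma=6$ and $d=37$ give $\varepsilon<6.4\times10^{-7}$ with $S\simeq4\times10^{-17}$. By (3.1), a qubit with this impurity has $S<10^{-48}$.

## 4 Critical Scenarios

### 4.1 Fixed Number of Levels

We now show that (3.3) is asymptotically optimal. Fix $d\ge3$, and take any sequence of critical systems and times with $\gamma\to\infty$ and $q=O(\gamma^{-2(d-1)})$. It suffices to prove that, along a subsequence,

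$$
q\ge\big(1+o(1)\big)\frac{(d-2)\Pi_d^2}{4\gamma^{2(d-1)}} .\tag{4.1}
$$

By periodicity, we may take $|t|\le\pi$. We order the levels as $x_1\le\dots\le x_d$, shift them so that $x_1=0$, and set $f(x)=e^{-itx}$.

Only one path in (2.5) has $d-1$ steps. Therefore

$$
U_t=g\,|1\rangle\langle d|+O(\gamma^{d-2}),\qquad g=N_{12}\cdots N_{d-1,d}\;f[x_1,\dots,x_d],\tag{4.2}
$$

uniformly in the levels. Because the nodes are real, $U_t^{-1}$ has the same form with the divided difference conjugated. Both $\sigma_1$ and $1/\sigma_d$ thus equal $|g|+O(\gamma^{d-2})$.

Since $\prod_k\sigma_k=1$, we have $q\ge\sigma_1^{-2d/(d-1)}$. Our assumption on $q$ then forces $\sigma_1\gtrsim\gamma^{d-2+1/d}$, so the remainder in (4.2) is negligible. Hence $\sigma_1\sigma_d\to1$ and $\sigma_2\cdots\sigma_{d-1}\to1$. The arithmetic–geometric mean inequality gives

$$
q\ge\big(1+o(1)\big)\frac{d-2}{|g|^2}.\tag{4.3}
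$$

It follows that $|g|$ is of exact order $\gamma^{d-1}$, and that $\sigma_2^2\le q\sigma_1^2=O(1)$. Moreover, each $|N_{j,j+1}|/\gamma$ and $|f[x_1,\dots,x_d]|$ stay bounded away from zero.

The levels must be distinct. Indeed, if $x_j=x_{j+1}$, the $(j,j+1)$ entry of $e^{-2\pi i\Omega}=1$ gives $N_{j,j+1}=0$. The levels are also bounded, since the recursion for divided differences gives $|f[x_1,\dots,x_d]|=O(1/(x_d-x_1))$. Passing to a subsequence, we may assume that the integers $x_j$ are fixed and that $t\to t_*$. In particular, $\|\Omega\|=O(\gamma)$.

We next use the condition $\sigma_2=O(1)$. Apply (2.7) with $X=U_t$, $Q=\Omega$ and $\lambda=\langle\Omega\rangle$. For $h(x)=(x-\lambda)f(x)$, it gives

$$
h(\Omega)=R\,\Omega\,vv^\dagger+(\Omega-\lambda)R=O(\gamma).\tag{4.4}
$$

By Newton's interpolation formula, the first row of this matrix is

$$
\langle1|h(\Omega)=\sum_{m=0}^{d-1}\gamma^m\,h[x_1,\dots,x_{m+1}]\;w_m,\qquad w_m=\gamma^{-m}\langle1|\prod_{j=1}^m(\Omega-x_j).
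$$

The rows $w_m$ are bounded. The first $m$ entries of $w_m$ vanish, and the next one equals $\gamma^{-m}N_{12}\cdots N_{m,m+1}+O(1/\gamma)$. These rows therefore form a triangular matrix with bounded inverse. From (4.4) we conclude that $h[x_1,\dots,x_{m+1}]=O(\gamma^{1-m})$, which tends to zero for $m\ge2$.

Divide $h$ by $1+|\lambda|$ and take a convergent subsequence. The limit agrees with a linear polynomial at all the nodes:

$$
(a_1x_j+a_0)\,e^{-it_*x_j}=b_1x_j+b_0\quad(j=1,\dots,d),\qquad(a_1,a_0)\ne(0,0).\tag{4.5}
$$

For integer nodes, this condition is very restrictive. Appendix A shows that it implies

$$
\big|f_*[x_1,\dots,x_d]\big|\le\frac2{\Pi_d},\qquad f_*(x)=e^{-it_*x}.\tag{4.6}
$$

Together with (2.4), this gives $|g|\le(2+o(1))\gamma^{d-1}/\Pi_d$. Inserting this into (4.3) proves (4.1), and hence (1.1).

The first few cases are as follows.

| $d$ | 2 | 3 | 4 | 5 | 6 |
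|---|---|---|---|---|---|
| leading term of $\varepsilon_d$ | $\frac1{16}\gamma^{-4}$ | $\frac14\gamma^{-4}$ | $\frac92\gamma^{-6}$ | $\frac{243}4\gamma^{-8}$ | $2025\,\gamma^{-10}$ |

The best qutrit is asymptotically four times less favourable than the best qubit. The exponent first improves at four levels.

### 4.2 Unrestricted Number of Levels

Choosing $d\simeq\gamma^2$ in (3.5) gives $\varepsilon=O(L^2\sqrt S)$. To remove one power of $L$, we construct a system whose subleading singular values are suppressed at high frequency. It is obtained from (3.2) by changing the inner product, in the manner of Rota's model [16].

Take (3.2) with the consecutive levels $x_j=-n,\dots,n$, where $n=\lceil3\gamma^2\rceil$. Define

$$
A=-iH,\qquad a=\tfrac32\gamma,\qquad F=a(a-A)^{-1},\qquad B=2F-1=(a+A)(a-A)^{-1}.
$$

Since $A+A^\dagger=-\Gamma$ has rank one, $1-B^\dagger B=ww^\dagger$ for some vector $w$. Thus $B$ and $F$ are contractions, and all singular values of $B$ except the smallest equal one. The smallest is $\beta=|\det B|$, and

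$$
\beta^2=\prod_{x=-n}^n\frac{\gamma^2+x^2}{4\gamma^2+x^2}\le\frac{\sinh^2\pi\gamma}{\sinh^22\pi\gamma}\;e^{6\gamma^2/n}\le e^2\eta^2 .\tag{4.7}
$$

Here we completed the product over all integers and used $\eta=e^{-\pi\gamma}$.

Set $t=4\pi/3$ and $\tau=2\pi/3$, and introduce $Z=\eta^{-1/2}K_tF^{-1}$. From $K_{2\pi}=\eta$ we find

$$
Z^2=K_\tau F^{-2},\qquad Z^3=\eta^{1/2}F^{-3}.
$$

Since $\|F^{-1}\|=O(\gamma^2)$, the norm of $Z^3$ is exponentially small. For large $\gamma$, the series

$$
\|\psi\|_*^2=\|\psi\|^2+\sum_{k\ge1}\|BZ^k\psi\|^2\equiv\langle\psi,G\psi\rangle\tag{4.8}
$$

therefore converges and defines a new inner product.

The operators $K_s$ ($s\ge0$) and $B$ commute with $B$ and $Z$, so they remain contractions in the new norm. Consequently,

$$
H_*=G^{1/2}HG^{-1/2}\tag{4.9}
$$

has a positive semidefinite decay matrix and satisfies $e^{-2\pi iH_*}=\eta$. It is a critical qudit with survival probability $S$. Its singular values $s_k$ are those of $K_t$ in the norm (4.8).

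We first bound the subleading singular values. From (4.8),

$$
\|Z\psi\|_*^2=\|\psi\|_*^2-\|\psi\|^2+|\langle w,Z\psi\rangle|^2 .
$$

Thus $Z$ is a contraction on a hyperplane, and can be written as a contraction plus an operator of rank at most one. Since $K_t=\eta^{1/2}FZ$, the Eckart–Young theorem gives $\sum_{k\ge2}s_k^2\le\eta\|F\|^2_{{\rm HS},*}$. Because $2F-1$ is a contraction, $\|F\|^2_{{\rm HS},*}\le\mathrm{Re}\,\mathrm{Tr}\,F$. Hence

$$
\sum_{k\ge2}s_k^2\le\eta\sum_{x\in\mathbb Z}\frac{2a\gamma}{4\gamma^2+x^2}=\tfrac34\,L\,\eta\coth L .\tag{4.10}
$$

It remains to show that $s_1$ is of order one. Choose $y$ with $\|y\|=1$ and $\|By\|=\beta$. Since $(a+A)Fy=aBy$, we have

$$
\frac{d}{ds}\big(e^{as}K_sFy\big)=a\,e^{as}K_sBy .
$$

Integration gives $\|K_\tau Fy\|\le e^{-a\tau}+\beta\le(1+e)\eta$. The test vector

$$
\psi=Z^{-1}Fy=\eta^{-1/2}FK_\tau Fy
$$

therefore obeys $\|\psi\|\le(1+e)\eta^{1/2}$.

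The other terms in (4.8) involve $BZ^k\psi=Z^{k-1}FBy$. For $k=1,2,3$, their norms are at most $e\eta$, $e\eta^{1/2}$ and $O(\gamma^2\eta)$, respectively. All later terms carry extra powers of $Z^3$. Thus

$$
\|\psi\|_*^2\le\big[(1+e)^2+e^2+o(1)\big]\,\eta .
$$

On the other hand, $K_t\psi=\eta^{1/2}F^2y$ and $F^2=(1+B)^2/4$, so

$$
\|K_t\psi\|_*\ge\|K_t\psi\|\ge\tfrac14(1-3\beta)\,\eta^{1/2}.
$$

It follows that $s_1^2\ge1/340$ for large $L$. With (4.10), we obtain $\varepsilon\le q\le260\,L\sqrt S$. This is the upper bound in (1.2), achieved with $d=O(L^2)$ levels.

## 5 Quasi-Critical Scenarios

We now prove that every cycle of tolerance $\kappa$, in any dimension, satisfies

$$
q(t)\gtrsim L\,\eta\qquad(0\le t\le T).\tag{5.1}
$$

In this section, implied constants depend only on $\kappa$, and $L$ is large in terms of $\kappa$. By (2.1), the case $\kappa=1$ gives the lower bound in (1.2).

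We may assume $q\le L\eta$. Then

$$
\delta\equiv s_2/s_1\le\sqrt q\le L^{1/2}e^{-L/4}.\tag{5.2}
$$

### 5.1 The First Half of the Cycle

The eigenvalues of $K_T$ lie in modulus between its extreme singular values. Hence $\gamma_+T\le L+2\ln\kappa$ and $(\gamma_+-\gamma_-)T\le2\ln\kappa$. We also have $s_1^d\delta^{d-1}\ge|\det K_t|\ge e^{-d\gamma_+t/2}$. Using $d/(d-1)\le2$ and (2.6), we find

$$
\delta\ge\Big(\frac{e^{-\gamma_+t/2}}{s_1}\Big)^2\ge\kappa^{-2}\exp\Big[-4\sqrt{(d-1)(L+2\ln\kappa)}\Big].
$$

Comparison with (5.2) shows that many levels are needed. Combining this with (2.2), we obtain, for any $t$ satisfying (5.2),

$$
d-1\gtrsim L,\qquad q\gtrsim\frac{L\eta^2}{s_1^2}.\tag{5.3}
$$

Suppose that $t\le T/2$. Then $|\det K_t|=|\det K_T|^{t/T}\ge(\eta/\kappa)^{d/2}$. Since $s_1\le1$, the arithmetic–geometric mean inequality gives

$$
q\ge(d-1)\,(\eta/\kappa)^{1+1/(d-1)}\gtrsim L\eta ,
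$$

where the last step uses (5.3).

### 5.2 The Second Half of the Cycle

Let $t>T/2$ and $\tau=T-t$, and decompose $X=K_t$ as in Section 2.3. We divide the remaining time into $M=\lfloor L/8\rfloor$ equal steps and define

$$
C=K_{\tau/M},\qquad c=\langle C\rangle,\qquad \xi=(C-c)u,\qquad \xi'=(C-c)^\dagger v .
$$

By (2.7), $\|\xi\|,\|\xi'\|\le\delta$. Write $K_T=\eta V$, so that $\|V^{\pm1}\|\le\kappa$. Then $C^MX=\eta V$ implies

$$
C^Mu=\frac{\eta}{s_1}Vv .\tag{5.4}
$$

We also have the telescoping identity

$$
C^ju=c^ju+\sum_{i=0}^{j-1}c^i\,C^{j-1-i}\xi .\tag{5.5}
$$

Since $\eta/s_1\le\kappa\delta$, these two equations give $|c|^M\le(\kappa^2+M)\delta\lesssim L^{3/2}e^{-L/4}$. Therefore

$$
|c|\le1/e,\qquad|c|^{M-1}\lesssim L^{3/2}\eta^{1/2}.\tag{5.6}
$$

The residuals $\xi$ and $\xi'$ must shrink as they evolve, since otherwise $R$ would have too large a Hilbert–Schmidt norm. In Appendix B we prove that

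$$
\|C^j\xi\|^2,\ \|C^{\dagger j}\xi'\|^2\le\frac{9q}{j+1}\qquad(0\le j<M).\tag{5.7}
$$

Insert this into (5.5) with $j=M$, and use $M/(M-i)\le i+1$ together with (5.3) and (5.4). This sharpens the bound on $c$ to

$$
|c|^M\le\frac{\kappa\eta}{s_1}+3\sqrt q\,\sum_{i=0}^{M-1}\frac{e^{-i}}{\sqrt{M-i}}\lesssim\sqrt{q/L}.\tag{5.8}
$$

The main step is to expand (5.4) to second order about $c$, using

$$
z^M=c^M+Mc^{M-1}(z-c)+(z-c)^2\sum_{j=0}^{M-2}(j+1)c^jz^{M-2-j}.
$$

Pairing (5.4) with $\tilde v=(V^{-1})^\dagger v$, and noting that $V$ commutes with $C$, we obtain the exact relation

$$
\frac\eta{s_1}=c^M\langle\tilde v,u\rangle+Mc^{M-1}\langle\tilde v,\xi\rangle+\sum_{j=0}^{M-2}(j+1)c^j\,\langle\xi',V^{-1}C^{M-2-j}\xi\rangle .\tag{5.9}
$$

In the last sum, we share the powers of $C$ as evenly as possible between $\xi$ and $\xi'$. Then (5.7) gives

$$
|\langle\xi',V^{-1}C^m\xi\rangle|\le\frac{18\kappa q}{m+1}.
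$$

Since $|c|\le1/e$ and $(M-1)/(M-1-j)\le j+1$, the sum is $O(q/L)$.

To bound the first two terms, we use $X^2=\eta VK_{t-\tau}$. Here $K_{t-\tau}$ is a contraction because $t>\tau$. For any polynomial $\phi$,

$$
\langle\tilde v,\phi(C)u\rangle=\frac{\langle u,XV^{-1}\phi(C)Xv\rangle}{s_1^2}=\frac{\eta}{s_1^2}\,\langle u,\phi(C)K_{t-\tau}v\rangle .
$$

Hence $|\langle\tilde v,u\rangle|\le\eta/s_1^2$, and

$$
|\langle\tilde v,\xi\rangle|\le\min\Big(\kappa\delta,\frac{2\eta}{s_1^2}\Big)\le\frac{\sqrt{2\kappa\delta\eta}}{s_1}.
$$

By (5.6), the second term in (5.9) is $O(L^{5/2}\delta^{1/2})\,\eta/s_1$, which is below $\eta/(4s_1)$ by (5.2). We arrive at

$$
\frac{\eta}{s_1}\Big(\frac34-\frac{|c|^M}{s_1}\Big)\lesssim\frac qL .\tag{5.10}
$$

If $|c|^M\le s_1/4$, this gives $q\gtrsim L\eta/s_1\ge L\eta$. Otherwise, (5.8) gives $s_1^2\lesssim q/L$, and (5.3) then yields $q^2\gtrsim L^2\eta^2$. In both cases (5.1) holds, which completes the proof of (1.2).

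## 6 Conclusions

We have extended the coherence–decoherence oscillations of [2] to unstable qudits and determined their optimal depth at high purity. The largest survival probability for a cycle that reaches impurity $\varepsilon\to0$ is as follows.

| System | Optimal survival probability |
|---|---|
| qubit | $\ln(1/S)\simeq\pi\,\varepsilon^{-1/4}$ |
| fixed $d\ge3$ | $\ln(1/S)\simeq2\pi\big[(d-2)\Pi_d^2/(4\varepsilon)\big]^{1/(2d-2)}$ |
| unrestricted $d$ | $S\asymp\varepsilon^2/\ln^2(1/\varepsilon)$ |

Additional levels thus turn a stretched-exponential cost into a polynomial one. The remaining cost depends on $H$ being time-independent. Applying the filters $\mathrm{diag}(1,\eta)$ and $\mathrm{diag}(\eta,1)$ in succession gives a cycle with $\varepsilon=S/(1+S)$. By (1.2), no time-independent Hamiltonian of any size can approach this value, even if the revival is only approximate.

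The optimal constant in (1.2) remains open, and we have not tried to optimise ours. Except at extremely small $S$, the explicit bound (3.5) is numerically better than the bound obtained for (4.9). Other open problems are the quasi-critical version of (1.1) and the effect of Lindblad decoherence, which was studied for qubits in [2].

## Appendix

### A Divided Differences on Integer Nodes

Let $x_1<\dots<x_d$ be integers, with $d\ge3$, and suppose that $f(x)=e^{-it_*x}$ satisfies (4.5). We prove that $D\equiv|f[x_1,\dots,x_d]|\le2/\Pi_d$.

**Degenerate case, $a_1b_0=a_0b_1$.** Here $f$ takes a common value at all nodes except possibly one, $x_*$. If there is no exception, then $D=0$. Otherwise $e^{-it_*}\ne1$, so no two of the other nodes are adjacent integers. On each side of $x_*$, their distances from $x_*$ are at least $1,3,5,\dots$. Hence

$$
D\le\frac2{\prod_{x_j\ne x_*}|x_j-x_*|}\le\frac2{\Pi_d}.
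$$

**Non-degenerate case.** Now $f$ agrees at the nodes with a Möbius map. This map sends at least three real points to the unit circle, so it has the form $e^{i\theta}(x-\zeta^*)/(x-\zeta)$ with $\zeta$ non-real. Therefore

$$
D=\frac{2|\mathrm{Im}\,\zeta|}{\prod_j|x_j-\zeta|}.\tag{A.1}
$$

Consider an interval between two nodes, with length $l$ and midpoint $\mu$. The angle $\varphi\in(0,\pi)$ that it subtends at $\zeta$ satisfies

$$
\cot\varphi=\frac{(\mu-\mathrm{Re}\,\zeta)^2+(\mathrm{Im}\,\zeta)^2-l^2/4}{l\,|\mathrm{Im}\,\zeta|}.
$$

The ratio of the values of $f$ at its endpoints is $e^{\pm2i\varphi}$, with a sign fixed by $\mathrm{Im}\,\zeta$. This ratio also equals $e^{-it_*l}$, so $\varphi$ depends only on $l$. We conclude that *two distinct intervals of equal length are mirror images about $\mathrm{Re}\,\zeta$*. In particular, no length occurs three times.

For $d=3$ and $d=4$, we use

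$$
D\le W\equiv\sum_k\prod_{j\ne k}|x_k-x_j|^{-1}.
$$

This is a decreasing function of each gap between consecutive nodes. For $d=3$, we get $D\le W(1,1)=2=2/\Pi_3$.

For $d=4$, the mirror property excludes the gap patterns $(1,1,1)$, $(1,1,2)$ and $(2,1,1)$. Up to reflection, every other pattern is entrywise at least as large as $(1,2,1)$, $(2,1,2)$ or $(1,1,3)$. The corresponding values of $W$ are $1/2$, $2/5$ and $8/15$, all below $2/3=2/\Pi_4$.

For $d\ge5$, we use induction. The node farthest from $\zeta$ is $x_1$ or $x_d$, and its distance is at least $(x_d-x_1)/2$. By (A.1), deleting it multiplies $D$ by that distance. Since $\Pi_d=\Pi_{d-1}m_{d-1}$, it suffices to show that $x_d-x_1\ge2m_{d-1}$.

Each gap length occurs at most twice, so

$$
x_d-x_1\ge1+1+2+2+\dots=\lfloor d^2/4\rfloor .
$$

This settles $d=5$, where $2m_4=6$. It also settles $d\ge7$, where $\lfloor d^2/4\rfloor\ge2(d-1)\ge2m_{d-1}$.

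For $d=6$, we need a span of at least $10$. A span of $9$ would require the gaps $1,1,2,2,3$ in some order. Equal gaps are mirror images, so the gap $3$ lies in the middle or at one end. In either case, a gap $1$ adjoins a gap $2$ on each side of $\mathrm{Re}\,\zeta$. There would then be three intervals of length $3$, which is impossible. This proves (4.6).

### B Decay of the Residuals

We derive (5.7) in the setting of Section 5.2. By (2.7) and (5.5), the numbers $f_j=\langle C^j\rangle$ satisfy $|f_j|\le e^{-j}+j\delta$. For large $L$, therefore,

$$
|f_0|+2\sum_{j=1}^M|f_j|\le\frac{e+1}{e-1}+M(M+1)\delta\le3 .\tag{B.1}
$$

Sz.-Nagy's dilation theorem [17] states that every contraction $C$ has a unitary dilation $\mathcal U$ on a larger Hilbert space. That is, $\langle\chi,C^j\psi\rangle=\langle\chi,\mathcal U^j\psi\rangle$ for all $j\ge0$ and all $\chi,\psi$ in the original space.

The Gram matrix of $v,\mathcal Uv,\dots,\mathcal U^Mv$ has entries of modulus $|f_{|j-k|}|$. By (B.1), its norm is at most $3$. Hence, for every $\chi$,

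$$
\sum_{j=0}^M|\langle\chi,C^jv\rangle|^2\le3\|\chi\|^2,\qquad\sum_{j=0}^M\|RC^jv\|^2\le3\|R\|_{\rm HS}^2=3s_1^2q .\tag{B.2}
$$

The second inequality follows by applying the first to the rows of $R$.

Now use (2.7) with $Q=(C-c)C^j$, for which $Qu=C^j\xi$ and $\langle Q\rangle=\langle\xi',C^jv\rangle$. This gives

$$
\|C^j\xi\|^2=|\langle\xi',C^jv\rangle|^2+\frac{\|R(C^{j+1}-cC^j)v\|^2}{s_1^2}.
$$

Summing over $j$ and applying (B.2), we find

$$
\sum_{j=0}^{M-1}\|C^j\xi\|^2\le3\delta^2+3(1+|c|)^2q\le9q .
$$

The terms are non-increasing in $j$ because $C$ is a contraction, so the $j$-th term is at most $9q/(j+1)$. The same argument applied to $X^\dagger$ and $C^\dagger$, with $u$ and $v$ exchanged, gives the bound for $\xi'$.
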